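\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Coagulation, Chipping and the Absence of Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
In the chipping model, clusters on a lattice jump, merge on contact and shed
single units of mass. If all clusters jump at the same rate then, at high
density, a positive fraction of the mass gathers in very large aggregates.
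Rajesh, Das, Chakraborty and Barma predicted in 2002 that this transition
disappears, in every dimension, if a cluster of mass $n$ jumps at rate
$n^{-\alpha}$ with $\alpha>0$. We prove the prediction for every jump rate
that tends to zero: at any finite density, the mass at a site is uniformly
integrable as the system grows. We use the mass-weighted Green potential with
which Yaghouti, Rezakhanlou and Hammond bounded the correlations of
coagulating particles. The new step is to optimize this potential over
auxiliary configurations, which makes up for the lack of monotonicity and of
an explicit stationary measure.

\section{Introduction}

Clusters that diffuse and stick together keep growing unless something breaks
them up. A very weak way of breaking them is chipping, in which a cluster of
any size sheds single units of mass at a fixed rate. One would like to know
whether this is enough to hold an arbitrary density of mass in clusters of
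finite size, or whether the mass above some critical density escapes into ever
larger aggregates. The second alternative is known as condensation. The
standard lattice model for the question is that of Majumdar, Krishnamurthy and
Barma \cite{MKB1,MKB2}; rate equations of the same type appear in \cite{KR}.
A cluster of mass $n$ jumps at rate $D(n)$, merges with whatever it lands on,
and chips at rate $w$.

For $D\equiv1$, Rajesh and Majumdar \cite{RM} derived the critical density
$\sqrt{1+w}-1$, in every dimension, from an exact two-point identity. Real
clusters slow down as they grow, and Rajesh, Das, Chakraborty and Barma
\cite{RDCB} studied the rates $D(n)=n^{-\alpha}$. They concluded that there is
then no transition at finite density, for any $\alpha>0$ and in any dimension,
although finite systems still display a large aggregate. Their analysis
combines the two-point identity with scaling assumptions, mean-field theory
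and simulation. We know of no proof. The mathematical theory of condensation
\cite{JMP,GSS,AL} relies on stationary measures of product form; see
\cite{RCG} for a discussion that includes the chipping model. For the rates
$n^{-\alpha}$, no formula for the stationary measure is known, and the
dynamics is neither reversible nor order-preserving. Our purpose is to prove
the prediction of \cite{RDCB}, and to do so for all rates with $D(n)\to0$.

The method comes from Yaghouti, Rezakhanlou and Hammond \cite{YRH}. They treat
coagulating Brownian particles with mass-dependent diffusion rates by applying
the generator to a Green potential, summed over tuples of particles. Each
particle carries a weight depending on its mass, chosen so that coagulation
does not increase the sum. If $m_t(x)$ is the mass at site $x$ at time $t$,
the same idea gives in our model, for bounded and translation invariant
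initial data,
\begin{equation}\label{intro}
\frac1T\int_0^T\bE\big[m_t(0)D(m_t(0))\,m_t(x)\big]\,dt\le \text{const.},
\qquad x\ne0,
\end{equation}
however large the clusters may be. This bound gives access to the local limits
of the model, but it does not exclude a condensate. For that we use the
potential twice more, each time optimized over an auxiliary configuration.
Optimizing over configurations that lie below the true one shows that a dense
state has a positive fraction of occupied sites. Optimizing over
configurations that lie below a fixed level compares the escaping mass with
the regions of high but finite density.

We now describe the model. Fix $d\ge1$. The sites are those of $\bZ^d$ or of
the torus $\bT_L=(\bZ/L\bZ)^d$, where $L\ge3$, and we write $V=L^d$. A
configuration $m$ assigns a mass $m(x)\in\{0,1,2,\dots\}$ to each site. Put
$b(x)=\one(m(x)\ge1)$ and $D(0)=0$. The generator is
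\begin{align}\label{gen}
\bL f(m)=\frac1{2d}\sum_x\sum_{y\sim x}\Big\{
&D(m(x))\big[f\big(m+m(x)(\delta_y-\delta_x)\big)-f(m)\big]\\
&+w\,b(x)\big[f(m+\delta_y-\delta_x)-f(m)\big]\Big\},\nonumber
\end{align}
where $y\sim x$ means that $x$ and $y$ are neighbours. We call the two kinds
of transition \emph{jumps} and \emph{chips}, and refer to both as
\emph{moves}. On $\bT_L$, the configurations of total mass $M$ form a finite
set on which the chain is irreducible, because of the chips. Its stationary
law $\pi_{L,M}$ is unique, and therefore translation invariant.

\medskip
\noindent{\bf Hypothesis 1.1.}
The chipping rate $w$ is positive, and the jump rate
$D:\{1,2,\dots\}\to[0,\infty)$ satisfies $\lim_{n\to\infty}D(n)=0$.

\medskip
\noindent{\bf Remarks.}
\begin{itemize}
\item Neither monotonicity of $D$ nor a rate of decay is assumed. All the
rates $n^{-\alpha}$ with $\alpha>0$ are covered, and so is $1/\log(n+1)$.
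\item If $D$ is bounded above and away from zero, condensation does occur at
high density; see the appendix. Thus, among positive rates with a finite limit
at infinity, Hypothesis 1.1 is necessary as well as sufficient for the absence
of condensation at all densities.
\end{itemize}

Throughout, we write
\[
D_*=\sup_nD(n),\qquad \e=\min\Big\{1,\frac{w}{2D_*}\Big\},\qquad c_0=\frac\e8,
\]
with $\e=1$ if $D_*=0$. Our main result says that very large clusters carry
very little of the mass, uniformly in the size of the system and in the length
of time for which it runs.

\begin{theorem}\label{T1}
Assume Hypothesis 1.1, and let $d\ge1$ and $A\ge1$. Then
\begin{equation}\label{main}
\lim_{K\to\infty}\ \sup\ \frac1{TL^d}\int_0^T\sum_{x\in\bT_L}
\bE\big[m_t(x)\one(m_t(x)>K)\big]\,dt=0,
\end{equation}
where the supremum is over all $L\ge3$, all $T>0$, and all initial
configurations on $\bT_L$ with $\max_xm_0(x)\le A$.
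\end{theorem}

Letting $T\to\infty$ gives the statement predicted in \cite{RDCB}. Let
$\Omega=\{0,1,\dots\}^{\bZ^d}$, with the product topology. Configurations on a
torus are regarded as periodic elements of $\Omega$.

\begin{theorem}\label{T2}
Assume Hypothesis 1.1. Let $L_i\to\infty$ and
$M_i/L_i^d\to\rho\in(0,\infty)$, and put $\pi_i=\pi_{L_i,M_i}$. Then $m(0)$ is
uniformly integrable under the measures $\pi_i$, and
\[
\lim_{i\to\infty}L_i^{-d}\int\max_xm(x)\,d\pi_i=0 .
\]
Every limit point $\nu$ of $(\pi_i)$ is a translation invariant stationary
measure of the process on $\bZ^d$, with $\int m(0)\,d\nu=\rho$. Its occupation
probability $s=\nu(m(0)\ge1)$ satisfies
\begin{equation}\label{state}
\int m(0)D(m(0))\,d\nu=w\Big(1-s-\frac s\rho\Big),\qquad
\frac{c_0\,\rho}{1+\rho}\le s\le\frac{\rho}{1+\rho}.
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item Uniform integrability excludes more than a single macroscopic aggregate.
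No set of $o(V)$ sites, even one that depends on the configuration, carries a
positive fraction of the mass.
\item In particular, the process on $\bZ^d$ has translation invariant
stationary measures of every finite density.
\item We do not prove that the limit point $\nu$ is unique, or that its
one-site marginal has an exponential tail. Nor do we address the finite-size
exponents proposed in \cite{RDCB}.
\end{itemize}

Letting $L\to\infty$ instead shows that coarsening on the infinite lattice is
arrested, in the sense of time averages.

\begin{cor}\label{C1}
Assume Hypothesis 1.1. Start the process on $\bZ^d$ from a translation
invariant law under which $m_0(0)$ is bounded. Then
\[
\lim_{K\to\infty}\ \sup_{T>0}\ \frac1T\int_0^T
\bE\big[m_t(0)\one(m_t(0)>K)\big]\,dt=0 .
\]
\end{cor}

Section 2 explains why the two-point identity is not enough, and states the
two propositions on which Theorem \ref{T1} rests. Section 3 contains the
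correlation bound \eqref{intro}. The propositions are proved in Sections 4 and
5. Theorem \ref{T1} is proved in Section 6, and Theorem \ref{T2} and Corollary
\ref{C1} in Section 7. In Sections 3--5 we use only that $w>0$ and
$D_*<\infty$.

\section{Outline of the proof of Theorem \ref{T1}}

Let $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$, and define
\[
u(x)=m(x)D(m(x))+w\,b(x),\qquad v(x)=w-u(x).
\]
Thus $u(x)$ is the rate at which mass leaves $x$, and
\begin{equation}\label{grad}
\bL\, m(x)=\Delta u(x).
\end{equation}
A very heavy cluster hardly moves. It loses mass at rate $w$ and gains mass at
a rate given by the neighbouring values of $u$. So $v$ measures how fast such
a cluster evaporates.

\medskip
\noindent{\bf Convention.} In an integral over configurations, the symbols
$m$, $b$, $u$ and $v$ without an argument stand for their values at the
origin.

\medskip
Let $B_k=\{-k,\dots,k\}^d$. Suppose that $\mu$ is a finite translation
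invariant measure on $\Omega$ with $\int m\,d\mu<\infty$. By the ergodic
theorem, the \emph{local density}
\[
r=\lim_{k\to\infty}|B_k|^{-1}\sum_{x\in B_k}m(x)
\]
exists $\mu$-almost everywhere and in $L^1(\mu)$. Moreover,
$\int\varphi(r)m\,d\mu=\int\varphi(r)r\,d\mu$ for bounded Borel $\varphi$.

We begin with a tempting but incomplete argument. Let $\mu$ be a limit of
stationary laws on tori of density $\rho$, and let $\kappa=\rho-\int r\,d\mu$
be the density of the mass that has escaped. The two-point identity on the
torus, which is due to \cite{RM,RDCB} and is recalled in Section 7, yields
\begin{equation}\label{global}
\rho\int v\,d\mu=w\int b\,d\mu .
\end{equation}
On $\bZ^d$ the escaped mass is invisible, and the same computation suggests
that $\int rv\,d\mu=w\int b\,d\mu$. If $r$ were constant, we would conclude
that $r=\rho$. But $r$ may be random, because regions of different densities
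may coexist. The two relations then say only that $\kappa\int v\,d\mu$ equals
the covariance of $r$ and $v$. To conclude, one would want $v$ to decrease
with $r$ on average, and we have no way of proving this.

Our remedy is to replace the constant $\rho$ in \eqref{global} by a field
$\theta$ that follows the local density up to a level $R$. We obtain it by
spreading out the mass that lies above this level. For $\ell\ge1$ and a
function $f$ on the sites, write
\[
\tilde f(x)=|B_\ell|^{-1}\sum_{y\in B_\ell}f(x+y).
\]

\begin{prop}\label{P1}
Let $R>A\ge1$ and $L>2\ell+1$. To each configuration $m$ on $\bT_L$ of total
mass at most $AV$, one may associate a function $\theta=\theta[m]$ on $\bT_L$,
in a way that commutes with translations, so that the following hold.
\begin{itemize}
\item[\rm(i)] $\min(\tilde m,R)\le\theta\le R$, and
$\sum_x\theta(x)=\sum_xm(x)$.
\item[\rm(ii)] If $m$ and $m'$ have the same total mass, then
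\[
\sum_x\big|\theta[m](x)-\theta[m'](x)\big|\le\sum_x|\tilde m(x)-\tilde m'(x)|.
\]
\item[\rm(iii)] There is a constant $C_2=C_2(d,\ell)$ such that, if
$\max_xm_0(x)\le A$, then for all $T>0$,
\[
\int_0^T\sum_x\bE\big[\theta[m_t](x)\,\tilde v_t(x)-w\,b_t(x)\big]\,dt
\le C_2A^2V .
\]
\end{itemize}
\end{prop}

The second proposition concerns local limits. A function on $\Omega$ is
\emph{local} if it depends on finitely many coordinates. Bounded local
functions are continuous, and $\bL$ maps them to bounded local functions.

\begin{definition}\label{adm}
A finite non-negative measure $\mu$ on $\Omega$ is admissible if
\begin{itemize}
\item[\rm(a)] it is translation invariant, and $\int m\,d\mu<\infty$;
\item[\rm(b)] $\int\bL f\,d\mu=0$ for every bounded local function $f$;
\item[\rm(c)] $\sup_{x\ne0}\int u(0)m(x)\,d\mu<\infty$.
\end{itemize}
\end{definition}

\begin{prop}\label{P2}
Let $\mu$ be admissible and let $\varphi\ge0$ be a bounded Borel function.
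Then $\varphi(r)\mu$ is admissible, $rv$ is $\mu$-integrable, and
\begin{align}
\int\varphi(r)\,r\,v\,d\mu&\ge w\int\varphi(r)\,b\,d\mu,\label{loc1}\\
\int\varphi(r)\,v\,d\mu&\ge c_0w\int\frac{\varphi(r)}{\max(r,1)}\,d\mu.
\label{loc2}
\end{align}
\end{prop}

The propositions fit together as follows. In the limit, $\theta$ is the sum of
$\min(r,R)$ and a non-negative remainder. The remainder has mean at least
$\kappa$ and vanishes where $r\ge R$. By Proposition \ref{P1}(iii), the mean
of $\theta v$ is at most $w\int b\,d\mu$. By \eqref{loc1}, the term
$\min(r,R)$ already accounts for all of this except for $w\mu(r>R)$. By
\eqref{loc2}, the remainder contributes at least $c_0w\kappa/R$. We arrive at
\begin{equation}\label{key}
c_0\kappa\le R\,\mu(r>R),
\end{equation}
and the right-hand side tends to zero as $R\to\infty$, since $r$ is
integrable. Section 6 makes this argument precise.

Several ingredients are borrowed. The field $\theta$ is the final
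configuration of the divisible sandpile of Levine and Peres \cite{LP}, and
part (ii) of Proposition \ref{P1} is proved by the classical argument of
Brezis and Strauss \cite{BS}. The route to \eqref{key} imitates the proof of
the reverse H\"older inequality for Muckenhoupt weights \cite{CF}, with the
sandpile in place of the Calder\'on--Zygmund decomposition. Passing from block
averages to local stationary measures is the one-block method of \cite{GPV}.
For coagulation-fragmentation PDE, a duality estimate akin to the quadratic
potential was used in \cite{CDF}.

\section{Pair Correlation Bounds}

In this section, the process on $\bT_L$ starts from a uniformly chosen
translate of a configuration bounded by $A$. Its law is then translation
invariant at all times, and $\rho=\bE\,m_t(0)\le A$ does not depend on $t$.

\begin{theorem}\label{T3}
Let $C_1=e^{2D_*}(A^2+2wA)$. For all $T>0$ and $x\in\bT_L\setminus\{0\}$,
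\begin{equation}\label{corr}
\frac1T\int_0^T\bE\big[u_t(0)m_t(x)\big]\,dt\le C_1,
\qquad\text{and}\qquad \bE\big[m_T(0)^2\big]\le A^2+2C_1T.
\end{equation}
\end{theorem}

This is the counterpart of Theorem 3.1 and Lemma 6.1 of \cite{YRH}, for pairs
weighted by their masses. With these weights, merging with a third cluster has
no effect on the potential of a pair. When the two members of a pair merge,
their term is deleted. The new feature is that chipping creates pairs, but it
does so at a rate controlled by the first moment.

We first compute the generator. Put $\gamma(x)=m(x)^2D(m(x))+w\,b(x)$, and
\[
\Gamma(y,z)=u(y)m(z)-\one(y=z)\gamma(y).
\]
On the diagonal, the quadratic terms cancel:
\begin{equation}\label{diag}
\Gamma(y,y)=u(y)m(y)-\gamma(y)=w\big(m(y)-b(y)\big).
\end{equation}

\begin{lemma}\label{L31}
Let $\Delta_1$ denote $\Delta$ acting on the first variable. On $\bT_L$ or on
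$\bZ^d$,
\[
\bL\big(m(y)m(z)\big)=(\Delta_1\Gamma)(y,z)+(\Delta_1\Gamma)(z,y)
+\one(y=z)\Delta\gamma(y).
\]
\end{lemma}

\noindent{\bf Proof.}
By \eqref{grad}, the left-hand side is $m(z)\Delta u(y)+m(y)\Delta u(z)$ plus
the sum, over all moves, of the rate times the product of the increments of
$m(y)$ and $m(z)$. This sum equals $-(\gamma(y)+\gamma(z))/2d$ if $y\sim z$.
It equals $2\gamma(y)+\Delta\gamma(y)$ if $y=z$, and it vanishes otherwise. On
the other hand,
\[
(\Delta_1\Gamma)(y,z)=m(z)\Delta u(y)
-\gamma(z)\Big(\frac1{2d}\one(y\sim z)-\one(y=z)\Big).
\]
Comparing the two sides proves the lemma.\qed

For a translation invariant measure $\mu$, define
\begin{equation}\label{defF}
F(x)=\frac12\int\big(\Gamma(x,0)+\Gamma(0,x)\big)\,d\mu .
\end{equation}
If the terms involved are integrable, Lemma \ref{L31} gives
\begin{equation}\label{pair}
\int\bL\big(m(0)m(x)\big)\,d\mu=2\Delta F(x).
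\end{equation}

\noindent{\bf Proof of Theorem \ref{T3}.}
Let $F_t$ be given by \eqref{defF} for the law at time $t$, and put
$Q_t(y)=\bE[m_t(0)m_t(y)]$. Then $\partial_tQ_t=2\Delta F_t$ by \eqref{pair}.
Also,
\begin{equation}\label{Fbound}
0\le F_t(0)\le w\rho,\qquad 0\le F_t(y)\le D_*Q_t(y)+w\rho\quad(y\ne0).
\end{equation}
Set $\lambda=1/T$. Let $H\ge0$ be the Green function, with pole at $x$, of the
simple random walk that is killed at the origin and also at rate $\lambda$.
That is,
\[
H(0)=0,\qquad (\lambda-\Delta)H=\delta_x\quad\text{on }\bT_L\setminus\{0\}.
\]
Summing this equation over the non-zero sites gives
$\lambda\sum_yH(y)+\Delta H(0)=1$, and both terms on the left are
non-negative. The potential $Y(t)=\sum_yH(y)Q_t(y)$ is non-negative, and
$Y(0)\le A^2T$. By \eqref{Fbound},
\begin{align*}
Y'(t)&=2\Big(\Delta H(0)F_t(0)+\lambda\sum_yH(y)F_t(y)-F_t(x)\Big)\\
&\le2w\rho+2D_*\lambda Y(t)-2F_t(x).
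\end{align*}
We multiply by $e^{-2D_*\lambda t}$ and integrate over $[0,T]$, to find that
\[
e^{-2D_*}\int_0^T2F_t(x)\,dt\le A^2T+2w\rho T .
\]
Since $\bE[u_t(0)m_t(x)]\le2F_t(x)$, this is the first bound. The second
follows from the first, because
$\partial_tQ_t(0)=2\Delta F_t(0)\le d^{-1}\sum_{y\sim0}\bE[u_t(0)m_t(y)]$.\qed

\section{Proof of Proposition \ref{P1}}

Fix the total mass $\rho V$, where $\rho\le A<R$. For functions on $\bT_L$,
write $(f,g)=\sum_xf(x)g(x)$. Let $G$ be the inverse of $-\Delta$ on functions
of mean zero, and set $\|f\|_{-1}^2=(f,Gf)$ for such functions. The set
\[
\Theta=\Big\{\theta:\bT_L\to\mathbb R\ :\ \theta\le R,\ \
\sum_x\theta(x)=\rho V\Big\}
\]
is non-empty, compact and convex. We define $\theta[m]$ to be the unique
minimizer of $\|\tilde m-\theta\|_{-1}^2$ over $\Theta$. This definition
commutes with translations.

\medskip
\noindent{\bf Step 1: parts (i) and (ii).}
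Let $\theta=\theta[m]$ and $\psi=G(\tilde m-\theta)$. If $\theta(x)<R$, we may
perturb $\theta$ in the direction $\delta_x-\delta_y$, for any $y$, and
minimality gives $\psi(x)\le\psi(y)$. The function $U=\psi-\min\psi$ therefore
satisfies
\begin{equation}\label{odo}
\theta=\tilde m+\Delta U,\qquad U\ge0,\qquad \theta=R\ \text{ wherever }U>0.
\end{equation}
Where $U=0$, we have $\Delta U\ge0$, and so $\theta\ge\tilde m$. This proves
(i).

Let $(\theta',U')$ correspond to $m'$. Define $\sigma(x)$ to be the sign of
$(U-U')(x)$ if this is non-zero, and the sign of $(\theta-\theta')(x)$
otherwise. If $U(x)>U'(x)$, then $\theta(x)=R\ge\theta'(x)$ by \eqref{odo},
and the case $U(x)<U'(x)$ is symmetric. Hence
$\sigma\cdot(\theta-\theta')=|\theta-\theta'|$. Next, the increments of
$\sigma$ and of $U-U'$ along any edge have a non-negative product. Summation
by parts thus gives $(\sigma,\Delta(U-U'))\le0$. It follows that
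\[
\sum_x|\theta-\theta'|(x)=(\sigma,\tilde m-\tilde m')+(\sigma,\Delta(U-U'))
\le\sum_x|\tilde m-\tilde m'|(x),
\]
which is (ii).

\medskip
\noindent{\bf Step 2: the optimized potential.}
For $\theta\in\Theta$, let
\begin{align*}
\Psi_\theta(m)&=\tfrac12\|m-\rho\|_{-1}^2-\tfrac12\|\tilde m-\rho\|_{-1}^2
+\tfrac12\|\tilde m-\theta\|_{-1}^2\\
&=\tfrac12\|m-\rho\|_{-1}^2-\big(\tilde m-\rho,G(\theta-\rho)\big)
+\tfrac12\|\theta-\rho\|_{-1}^2,
\end{align*}
and let $\Psi(m)=\min_{\theta\in\Theta}\Psi_\theta(m)=\Psi_{\theta[m]}(m)$.

In Fourier variables $\xi\in[-\pi,\pi]^d$, the operator $-\Delta$ multiplies
by $\omega(\xi)=d^{-1}\sum_{a=1}^d(1-\cos\xi_a)$. The map $f\mapsto\tilde f$
multiplies by $\jmath(\xi)=|B_\ell|^{-1}\sum_{y\in B_\ell}\cos(\xi\cdot y)$.
We have $0\le1-\jmath^2\le2C_2\,\omega$ for some $C_2=C_2(d,\ell)$. By
Parseval's identity,
\[
0\le\tfrac12\|m-\rho\|_{-1}^2-\tfrac12\|\tilde m-\rho\|_{-1}^2
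\le C_2\sum_x(m(x)-\rho)^2 .
\]
Thus $\Psi\ge0$. If $m_0\le A$, then $\tilde m_0\in\Theta$, and so
$\Psi(m_0)\le C_2A^2V$.

\medskip
\noindent{\bf Step 3: part (iii).}
Let $g=G(\delta_0-V^{-1})$. The average of $\frac12\|\delta_y-\delta_x\|_{-1}^2
=g(0)-g(y-x)$ over the neighbours $y$ of $x$ is $-\Delta g(0)=1-V^{-1}$. Using
\eqref{grad} and then \eqref{diag}, we obtain
\begin{align}\label{LQ}
\bL\,\tfrac12\|m-\rho\|_{-1}^2
&=-(u,m-\rho)+(1-V^{-1})\sum_x\gamma(x)\\
&=\rho\sum_xu(x)-w\sum_x\big(m(x)-b(x)\big)-V^{-1}\sum_x\gamma(x).\nonumber
\end{align}
For fixed $\theta$, the rest of $\Psi_\theta$ is affine in $m$, and $\bL$ maps
it to $(\tilde u,\theta-\rho)$. We drop the last term of \eqref{LQ}, and use
$\sum\tilde u=\sum u$ and $\sum\theta=\sum m$, to get
\[
\bL\Psi_\theta(m)\le-(\theta,\tilde v)+w\sum_xb(x).
\]
Moves conserve the total mass, so they do not change $\Theta$. For
$\theta=\theta[m]$, we have $\Psi\le\Psi_\theta$, with equality at $m$. Hence
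$\bL\Psi(m)\le\bL\Psi_\theta(m)$. Dynkin's formula now gives
\[
\int_0^T\bE\Big[(\theta[m_t],\tilde v_t)-w\sum_xb_t(x)\Big]dt
\le\Psi(m_0)-\bE\Psi(m_T)\le C_2A^2V,
\]
as required.\qed

\section{Bounds on the Local Densities}

In this section, $\mu$ is an admissible measure. We prove three lemmas, and
then deduce Proposition \ref{P2}.

\begin{lemma}\label{L51}
If $\varphi\ge0$ is bounded and Borel, then $\varphi(r)\mu$ is admissible.
\end{lemma}

\noindent{\bf Proof.}
Only condition (b) needs proof. Let $f$ be bounded and local, and assume first
that $\varphi$ is Lipschitz. Let $r_k$ be the average of $m$ over $B_k$. It
changes only when mass crosses the boundary of $B_k$, so that
\[
\big|\bL\big(f\varphi(r_k)\big)-\varphi(r_k)\bL f\big|
\le\|f\|_\infty\,{\rm Lip}(\varphi)\,|B_k|^{-1}
\sum_{x\in B_{k+1}\setminus B_{k-1}}u(x).
\]
The integral of the right-hand side is $O(1/k)$. The function $f\varphi(r_k)$
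is bounded and local, so (b) applies to it. Letting $k\to\infty$ gives
$\int\varphi(r)\bL f\,d\mu=0$. A finite signed measure on $[0,\infty)$ that
annihilates all non-negative bounded Lipschitz functions is zero. The identity
therefore extends to bounded Borel $\varphi$.\qed

\begin{lemma}\label{L52}
The function $rv$ is integrable, and $\int rv\,d\mu\ge w\int b\,d\mu$.
\end{lemma}

\noindent{\bf Proof.}
The function $F$ of \eqref{defF} is bounded, by (a), (c) and \eqref{diag}. We
claim that it is harmonic. Truncation is needed here, since $\gamma$ may fail
to be integrable.

Let $x\ne0$, and put $f_K=\min(m(0),K)\min(m(x),K)$. A jump from $y$ changes
$f_K$ by at most $m(y)\sum_{z\in\{0,x\}\setminus\{y\}}m(z)$, and occurs at
rate at most $D(m(y))$. A chip changes $f_K$ by at most $m(0)+m(x)+1$. Only
finitely many moves matter. By (a) and (c), $|\bL f_K|$ is thus bounded by an
integrable function that does not depend on $K$. Letting $K\to\infty$ in (b)
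gives $\int\bL(m(0)m(x))\,d\mu=0$. For $x\ne0$, all the terms in Lemma
\ref{L31} are integrable, so $\Delta F(x)=0$ by \eqref{pair}.

At the origin, we use $\phi(n)=n^2-(n-K)_+^2$. The function $\phi(n)-2Kn$ is
bounded, and $\int\bL m(0)\,d\mu=0$ by \eqref{grad}. Hence
$\int\bL\phi(m(0))\,d\mu=0$. By translation invariance, this reads
\begin{align*}
0={}&\frac1{2d}\sum_{y\sim0}\int D(m(y))
\big[\phi(m(0)+m(y))-\phi(m(0))-\phi(m(y))\big]\,d\mu\\
&+\frac w{2d}\sum_{y\sim0}\int b(y)\big[\phi(m(0)+1)-\phi(m(0))\big]\,d\mu\\
&+w\int b(0)\big[\phi(m(0)-1)-\phi(m(0))\big]\,d\mu .
\end{align*}
Since $0\le\phi''\le2$ and $\phi(0)=\phi'(0)=0$, we have
\[
0\le\phi(n+n')-\phi(n)-\phi(n')\le2nn',\qquad
0\le\phi(n+1)-\phi(n)\le2n+1 .
\]
By (a), (c) and dominated convergence, we may let $K\to\infty$. The result is
\[
0=\frac1d\sum_{y\sim0}\int u(y)m(0)\,d\mu-2w\int(m-b)\,d\mu=2\Delta F(0).
\]
This proves the claim.

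A bounded harmonic function on $\bZ^d$ is constant, so $F\equiv F(0)$.
Averaging over the symmetric set $B_k\setminus\{0\}$, we find that
\[
\int u(0)\,\frac1{|B_k|-1}\sum_{x\in B_k\setminus\{0\}}m(x)\,d\mu
=w\int(m-b)\,d\mu .
\]
Fatou's lemma gives $\int ur\,d\mu\le w\int(r-b)\,d\mu$, which is the
assertion.\qed

Lemma \ref{L52} is of use only if a dense state has many occupied sites. To
prove that it does, we apply the Green potential to a part of the mass, chosen
optimally.

\begin{lemma}\label{L53}
We have $\int b\,d\mu\ge c_0\int\min(r,1)\,d\mu$.
\end{lemma}

\noindent{\bf Proof. Step 1.}
For $\lambda>0$, let $p=p_\lambda=\lambda(\lambda-\Delta)^{-1}\delta_0$. This
is a positive symmetric probability kernel on $\bZ^d$, and
$\Delta p=\lambda(p-\delta_0)$. For finitely supported
$\eta:\bZ^d\to[0,\infty)$, put
\[
J(\eta)=\e\sum_x\eta(x)-\frac12\sum_{x,y}p(x-y)\eta(x)\eta(y).
\]
Let $B=B_k$, let $\partial B=B_k\setminus B_{k-1}$, and define
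\[
W(m)=\max\big\{J(\eta)\ :\ 0\le\eta\le m\one_B\big\}.
\]
This is a local function, and $0\le W\le\e^2|B|/(2p(0))$.

Fix $m$, let $\eta$ be a maximizer, and put $h=p*\eta$. If $\eta(x)>0$, then
decreasing $\eta(x)$ cannot increase $J$, and so $h(x)\le\e$. In particular,
$\eta\le\e/p(0)$ everywhere. We have $\Delta h=\lambda(h-\eta)$. Hence, for
$0\le q\le\eta(x)$,
\begin{align}\label{carry}
\frac1{2d}\sum_{y\sim x}J\big(\eta+q(\delta_y-\delta_x)\big)-J(\eta)
&=-q\Delta h(x)+q^2\Delta p(0)\\
&\ge\lambda q\big(\eta(x)-q-\e\big).\nonumber
\end{align}

\noindent{\bf Step 2.}
We bound $\bL W(m)$ from below by giving, for each move, a competitor in the
maximum that defines $W$ after the move. There are four cases.
\begin{itemize}
\item \emph{A jump from $x\in B\setminus\partial B$.} We transfer the amount
$q=\eta(x)$ along with the cluster. By \eqref{carry}, and since
$\e D_*\le w/2$, these jumps contribute at least $-\frac12\lambda w\,\eta(x)$.
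\item \emph{A chip from $x\in B\setminus\partial B$.} We transfer
$q=\min(\eta(x),1)$, which leaves at most $m(x)-1$ at $x$. For this $q$, the
last expression in \eqref{carry} is at least $\lambda(\eta(x)-2)$. As
$\eta(x)=0$ when $b(x)=0$, these chips contribute at least
$\lambda w(\eta(x)-2b(x))$.
\item \emph{A move from $x\in\partial B$.} We replace $\eta(x)$ by zero. This
lowers $J$ by at most $\e\eta(x)\le\e^2/p(0)$.
\item \emph{A move from $x\notin B$.} We keep $\eta$, and $W$ does not
decrease.
\end{itemize}
We add these contributions, and use $\eta\le\e/p(0)$ on $\partial B$ and
$W\le\e\sum_x\eta(x)$. This gives
\[
\bL W\ge\lambda w\Big(\frac W{2\e}-2\sum_{x\in B}b(x)\Big)-C|\partial B|,
\]
where $C$ may depend on $\lambda$, but not on $k$ or $m$. By condition (b),
\begin{equation}\label{Wup}
\limsup_{k\to\infty}|B|^{-1}\int W\,d\mu\le4\e\int b\,d\mu .
\end{equation}

\noindent{\bf Step 3.}
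Let $m_K=\min(m,K)$ and $\beta=\e/\max(r,1)\le1$. Taking
$\eta=\beta m_K\one_B$ as a competitor gives
\[
|B|^{-1}\int W\,d\mu\ge
\int\beta\,m_K(0)\Big(\e-\frac\beta2(p_\lambda*m_K)(0)\Big)\,d\mu .
\]
As $\lambda\to0$, the Fourier transform of $p_\lambda$ converges boundedly to
the indicator of the origin. By the spectral theorem, $(p_\lambda*m_K)(0)$
converges in $L^2(\mu)$ to the spatial average of $m_K$, which is at most $r$.
Since $\beta r\le\e$, we deduce from \eqref{Wup} that
\[
4\e\int b\,d\mu\ge\frac\e2\int\beta\,m_K(0)\,d\mu .
\]
As $K\to\infty$, the last integral tends to
$\int\beta r\,d\mu=\e\int\min(r,1)\,d\mu$.\qed

\noindent{\bf Proof of Proposition \ref{P2}.}
By Lemma \ref{L51}, we may apply Lemma \ref{L52} to $\varphi(r)\mu$, and this
gives \eqref{loc1}. For $a>0$, apply Lemmas \ref{L52} and \ref{L53} to the
admissible measure $\varphi(r)r^{-1}\one(r>a)\mu$. This gives
\[
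\int_{r>a}\varphi(r)v\,d\mu\ge w\int_{r>a}\frac{\varphi(r)}r\,b\,d\mu
\ge c_0w\int_{r>a}\frac{\varphi(r)}{\max(r,1)}\,d\mu .
\]
Let $a\downarrow0$. On $\{r=0\}$, we have $m(0)=0$ almost everywhere, so that
$v=w\ge c_0w$ there. This proves \eqref{loc2}.\qed

\section{Ruling out the Condensate}

{\bf Proof of Theorem \ref{T1}. Step 1.}
Suppose that \eqref{main} fails. Then there are $\kappa>0$, a sequence
$K_i\to\infty$, and data $(L_i,T_i,m_0^i)$ for which the average in
\eqref{main}, with $K=K_i$, is at least $\kappa$. Start the process from a
uniformly chosen translate of $m_0^i$, and let $\mu_i$ be the time average of
its law over $[0,T_i]$. This measure is translation invariant, and
\[
\rho_i:=\int m\,d\mu_i\le A,\qquad\int m\one(m>K_i)\,d\mu_i\ge\kappa .
\]
Since $m\le AL_i^d$, we must have $L_i\to\infty$. By Theorem \ref{T3},
$\kappa K_i\le\int m^2d\mu_i\le A^2+2C_1T_i$, so that $T_i\to\infty$ as well.
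For every bounded function $f$ of the configuration on the torus, Dynkin's
formula gives
\begin{equation}\label{dyn}
\Big|\int\bL f\,d\mu_i\Big|\le2\|f\|_\infty/T_i .
\end{equation}

The measures $\mu_i$ are tight, because their means are bounded. Passing to a
subsequence, we may assume that $\rho_i\to\rho$ and that $\mu_i\to\mu$ weakly.
The probability measure $\mu$ is admissible: (a) and (c) follow from Fatou's
lemma and Theorem \ref{T3}, and (b) follows from \eqref{dyn}. For each fixed
$K$, we have $\int m\one(m\le K)\,d\mu\le\rho-\kappa$. Hence
\begin{equation}\label{defect}
\int r\,d\mu=\int m\,d\mu\le\rho-\kappa .
\end{equation}
Although $m$ is not uniformly integrable, $u$ is. Indeed, by Hypothesis 1.1,
\begin{equation}\label{ui}
\sup_i\int u\one(m>K)\,d\mu_i\le A\Big(\sup_{n>K}D(n)+\frac wK\Big)
\longrightarrow0\qquad\text{as }K\to\infty .
\end{equation}
This is the only step of the proof that uses the decay of $D$.

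\medskip
\noindent{\bf Step 2.}
Fix $R>A$. For $\ell\ge1$ and large $i$, let $\theta[m]$ be given by
Proposition \ref{P1}. Let $\vartheta(m)=\widetilde{\theta[m]}(0)$ be its block
average at the origin, and consider the measure
$\mu_i^\ell=\vartheta\mu_i\le R\mu_i$. By a diagonal argument, we may assume
that $\mu_i^\ell$ converges weakly to some $\mu^\ell\le R\mu$, for every
$\ell$. Along a subsequence of $\ell\to\infty$, the measures $\mu^\ell$
converge weakly to some $\mu'\le R\mu$. We claim that
\begin{equation}\label{three}
\mu'(\Omega)=\rho,\qquad \mu'\ge\min(r,R)\,\mu,\qquad
\int v\,d\mu'\le w\int b\,d\mu .
\end{equation}

The first assertion holds because $\int\vartheta\,d\mu_i=\rho_i$.

For the second, Proposition \ref{P1}(i) gives $\vartheta\ge\chi_\ell$, where
\[
\chi_\ell(m)=|B_\ell|^{-1}\sum_{x\in B_\ell}\min(\tilde m(x),R).
\]
This function is bounded and local, so $\mu^\ell\ge\chi_\ell\mu$. By the
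ergodic theorem and translation invariance, $\chi_\ell\to\min(r,R)$ in
$L^1(\mu)$.

For the third, note that $\sum_x\tilde\theta(x)v(x)=\sum_x\theta(x)\tilde v(x)$.
Translation invariance and Proposition \ref{P1}(iii) thus give
\[
\int v\,d\mu_i^\ell\le w\int b\,d\mu_i+C_2A^2/T_i .
\]
We let $i\to\infty$ and then $\ell\to\infty$. The left-hand side converges to
$\int v\,d\mu'$, by \eqref{ui} and the bounds $\mu_i^\ell\le R\mu_i$ and
$\mu^\ell\le R\mu$.

\medskip
\noindent{\bf Step 3.}
We show that $\mu'$ is admissible. The integrability in (a) and (c) follows
from $\mu'\le R\mu$. Let $f$ be bounded and local.

The values of $\tilde\theta$ at neighbouring sites differ by at most
$2R/(2\ell+1)$. As $\mu_i$ is translation invariant, translating $f$ by a unit
vector changes $\int f\,d\mu_i^\ell$ by at most $2R\|f\|_\infty/(2\ell+1)$.
Hence $\mu'$ is translation invariant.

Let $c(m,m')$ denote the transition rates on the torus, and put
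\[
Z(x)=\sum_{m'}c(m,m')\,
\big|\widetilde{\theta[m']}(x)-\widetilde{\theta[m]}(x)\big| .
\]
Then $|\bL(f\vartheta)-\vartheta\bL f|\le\|f\|_\infty Z(0)$. A move that
transfers mass $q$ changes $\tilde m$ by $2q/(2\ell+1)$ in the $\ell^1$ norm.
By Proposition \ref{P1}(ii), it changes $\theta$, and hence $\tilde\theta$, by
no more than this. Therefore $\sum_xZ(x)\le\frac2{2\ell+1}\sum_xu(x)$. Using
translation invariance, the bound $u\le(D_*+w)m$, and \eqref{dyn} for
$f\vartheta$, we obtain
\[
\Big|\int\bL f\,d\mu_i^\ell\Big|\le\|f\|_\infty
\Big(\frac{2R}{T_i}+\frac{2(D_*+w)A}{2\ell+1}\Big).
\]
Letting $i\to\infty$ and then $\ell\to\infty$ proves (b).

\medskip
\noindent{\bf Step 4.}
Let $\mu''=\mu'-\min(r,R)\mu$. By \eqref{three}, this measure is non-negative.
It is admissible, because both of its terms are and because $\mu''\le R\mu$.
The inequality $\mu'\le R\mu$ shows that $\mu''$ is concentrated on $\{r<R\}$.
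By \eqref{defect} and \eqref{three}, its total mass is at least $\kappa$.
Applying \eqref{loc2} to $\mu''$, and recalling that $R\ge1$, we get
\[
\int v\,d\mu''\ge c_0w\kappa/R .
\]
Next, we apply \eqref{loc1} to $\mu$ with $\varphi(r)=\one(r\le R)$, and
\eqref{loc2} with $\varphi(r)=\one(r>R)$. This gives
\[
\int\min(r,R)\,v\,d\mu\ge w\int_{r\le R}b\,d\mu\ge w\int b\,d\mu-w\mu(r>R).
\]
The left-hand sides of the last two displays add up to $\int v\,d\mu'$, which
is at most $w\int b\,d\mu$ by \eqref{three}. Thus $c_0\kappa\le R\mu(r>R)$,
which is \eqref{key}.

The measure $\mu$ and the number $\kappa$ do not depend on $R$, and $r$ is
$\mu$-integrable. Letting $R\to\infty$ gives $\kappa\le0$, a
contradiction.\qed

\section{Stationary States and the Infinite Lattice}

The process on $\bZ^d$ is defined by the usual graphical construction. Each
ordered pair of neighbours carries a Poisson clock of rate $w/2d$ for chips,
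and one of rate $D_*/2d$ for jumps. A ring of the second clock is accepted
with probability $D(m(x))/D_*$, where $x$ is the site of departure. The rates
are bounded and only neighbours interact. Hence, up to any fixed time, the
mass at a site depends on an almost surely finite set of sites, which is
determined by the clocks alone. Write $P_t$ and $P_t^L$ for the semigroups on
$\bZ^d$ and on $\bT_L$. It follows that, for bounded local $f$, the function
$P_tf$ is a uniform limit of bounded local functions. It also follows that
$P_t^Lf-P_tf\to0$ as $L\to\infty$, uniformly over periodic configurations.

\medskip
\noindent{\bf Proof of Theorem \ref{T2}.}
Choose an integer $A$ with $M_i\le AL_i^d$ for all $i$. There is a
configuration of mass $M_i$ that is bounded by $A$, and the time averages of
the chain started from it converge to $\pi_i$. Theorem \ref{T1} therefore
gives uniform integrability. The assertion about the maximum follows from
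\[
\max_xm(x)\le K+\sum_xm(x)\one(m(x)>K).
\]
A limit point $\nu$ is translation invariant, and it has mean $\rho$ by
uniform integrability. Letting $i\to\infty$ in
$\int P_t^{L_i}f\,d\pi_i=\int f\,d\pi_i$ shows that $\nu$ is stationary. It is
also admissible: (b) is inherited from the $\pi_i$, and (c) follows from
Theorem \ref{T3} and Fatou's lemma.

Put $V_i=L_i^d$ and $\rho_i=M_i/V_i$. Integrating \eqref{LQ} against $\pi_i$
gives the identity of \cite{RM,RDCB},
\[
\rho_i\int v\,d\pi_i=w\int b\,d\pi_i-V_i^{-1}\int\gamma(0)\,d\pi_i .
\]
The last term tends to zero, because
$\int\gamma(0)\,d\pi_i\le A\max_{n\le AV_i}nD(n)+w=o(V_i)$. Thus
$\rho\int v\,d\nu=ws$, which is the equality in \eqref{state}. The upper bound
on $s$ holds because the left-hand side of that equality is non-negative.
Finally, \eqref{loc2} and Jensen's inequality give
\[
\int v\,d\nu\ge c_0w\int\frac{d\nu}{1+r}\ge\frac{c_0w}{1+\rho},
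\]
and the lower bound on $s$ follows.\qed

\noindent{\bf Proof of Corollary \ref{C1}.}
Let $A\ge1$ be a bound on the initial masses, and let $\epsilon(K)$ be the
supremum in \eqref{main}. Fix $T$ and $K'>K$. Run the process on $\bT_L$ from
the restriction of $m_0$ to the cube $\{0,\dots,L-1\}^d$, using the same clocks
inside the cube. Consider a site at distance at least $\sqrt L$ from the
boundary. The two processes agree there up to time $T$, with a probability that
tends to one as $L\to\infty$, uniformly in the site. Such sites make up all but
$o(L^d)$ of the cube. Applying Theorem \ref{T1} conditionally on $m_0$, and
letting $L\to\infty$, we obtain
\[
\frac1T\int_0^T\bE\big[m_t(0)\one(K<m_t(0)\le K')\big]\,dt\le\epsilon(K).
\]
It remains to let $K'\to\infty$.\qed

\section{Appendix: Jump rates that do not vanish}

For completeness, we show that the decay of $D$ cannot be omitted from
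Hypothesis 1.1. This is a direct consequence of the two-point identity of
\cite{RM,RDCB}.

\begin{prop}
Suppose that $D$ is bounded and that $\delta=\inf_{n\ge1}D(n)>0$. Then
\[
\int\max_xm(x)\,d\pi_{L,M}\ge M-\frac w\delta\,L^d .
\]
\end{prop}

\noindent{\bf Proof.}
We may assume that $\rho=M/V>0$. For $\pi=\pi_{L,M}$, the function $F$ of
\eqref{defF} is harmonic on the torus, by \eqref{pair}. It is therefore
constant. For $x\ne0$, this gives
\[
\delta\int m(0)m(x)\,d\pi\le F(x)=F(0)\le w\rho .
\]
Since $\sum_x\int m(0)m(x)\,d\pi=\rho M$, we deduce that
$\int m^2\,d\pi\ge\rho(M-wV/\delta)$. On the other hand,
\[
\int m^2\,d\pi=V^{-1}\int\sum_xm(x)^2\,d\pi\le\rho\int\max_xm(x)\,d\pi .
\]
Combining the two bounds proves the proposition.\qed

For such rates, the expected size of the largest cluster is of order $V$ at
every density above $w/\delta$. By Theorem \ref{T2}, any slowing of heavy
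clusters to a standstill, however gradual, removes this aggregate at all
finite densities.

\end{document}
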